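\documentclass[reqno,12pt,twoside]{article}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\Large On a problem of Erd\H{o}s and Nathanson concerning sets that are minimal asymptotic bases of several orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} In 1980, Erd\H{o}s and Nathanson took up the question of whether one set can be a minimal asymptotic basis of two different orders. We show that it can. For every $h\geq20$, some set is a minimal asymptotic basis of both orders $h$ and $h+1$. For every large $h$, some set is a minimal asymptotic basis of all orders from $h$ to $2h-25h^{3/4}$. The main term $2h$ is best possible.

\section{Introduction}

For a set $A$ of nonnegative integers and a positive integer $h$, write $hA$ for the set of sums of exactly $h$ elements of $A$, with repetitions allowed. We use the same notation for sets of residue classes, and we put
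\[
 \Sigma_h(A)=\{0\}\cup A\cup 2A\cup\cdots\cup hA .
\]
If only finitely many positive integers lie outside $hA$, then $A$ is an \emph{asymptotic basis of order $h$}. It is a \emph{minimal asymptotic basis of order $h$} if, in addition, $h(A\setminus\{a\})$ omits infinitely many positive integers for each $a\in A$. The notion is due to St\"ohr \cite{St}. H\"artter \cite{Ha} and Nathanson \cite{Na} showed that such bases exist.

An asymptotic basis of order $h$ is also an asymptotic basis of every order $k>h$. The extra summands produce many new representations, so one expects minimality to be lost. In 1980, Erd\H{o}s and Nathanson \cite{EN80} proved that no set is a minimal asymptotic basis of orders $2$, $3$ and $4$ at once, and they asked about the orders $2$ and $3$. In 2026, Lee showed that this pair is also impossible (see \cite[Section~1]{Yan}). This leaves the general form of their question.

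\medskip
\noindent{\bf Problem.} Can a set be a minimal asymptotic basis of two different orders $h<k$? If so, how large can $k$ be in terms of $h$?
\medskip

The work of Cassaigne and Plagne \cite{CP} shows that $k<2h$ is necessary. In the other direction, the closest results come from two recent papers on Erd\H{o}s Problem 881, which concerns the deletion of infinite subsets. Guillabert and Camelo \cite{GC} found an asymptotic basis $G$ of order $17$ together with distinct integers $n_a\notin18(G\setminus\{a\})$, one for each nonzero $a\in G$. For every $h\geq3$, Yan \cite{Yan} found a set $A$ such that $\Sigma_h(A)$ contains all nonnegative integers, while each infinite subset of $A$ contains a triple $D$ for which $\Sigma_{h+1}(A\setminus D)$ omits infinitely many of them. The Problem asks for more than either result provides, since every single element must be needed infinitely often.

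We answer the first question affirmatively and settle the second asymptotically.

\begin{theorem}\label{thm1}
For every integer $h\geq25^4$, there is a set of positive integers which is a minimal asymptotic basis of order $k$ for all integers $k$ with
\[
 h\leq k\leq 2h-25h^{3/4}.
\]
On the other hand, if $h\geq2$ and $k\geq2h$, then no set is a minimal asymptotic basis of both orders $h$ and $k$.
\end{theorem}

A simpler form of the construction gives two consecutive orders for much smaller $h$.

\begin{theorem}\label{thm2}
For every integer $h\geq20$, there is a set of positive integers which is a minimal asymptotic basis of both orders $h$ and $h+1$.
\end{theorem}

We do not decide the cases $3\leq h\leq19$, and we make no claim that the exponent $3/4$ is sharp.

To make a given element $a$ necessary, we choose nearly $h$ primes $p_i$ and a small set $H_i$ of residues modulo each of them. In a long range, every element of $A$ avoids the sets $H_i$ and is divisible by all but at most one of the primes. Without $a$, a suitable integer then needs two summands for almost every prime. With $a$, every integer can be moved out of almost all the $H_i$ by subtracting a small multiple of $a$, and one summand for almost every prime is enough. Exceptional integers are also produced by congruence conditions in \cite{GC,Yan}. The scheme of returning to each element infinitely often follows Erd\H{o}s and Nathanson \cite{EN75}.

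\section{Proof of Theorem~\ref{thm1}}

\begin{lemma}[Janson's inequality, see {\cite[Theorem~2.14]{JLR}}]\label{lem1}
Let $R$ be a random subset of a finite set, whose elements are selected independently, and let $\mathcal S$ be a family of nonempty subsets. Put
\[
 M=\sum_{S\in\mathcal S}\mathbb P(S\subseteq R),\qquad
 \Delta=\sum_{\substack{S,S'\in\mathcal S\\ S\cap S'\neq\emptyset}}\mathbb P(S\cup S'\subseteq R),
\]
where the second sum runs over ordered pairs and includes $S=S'$. If $M>0$, then the probability that $R$ contains no member of $\mathcal S$ is at most $\exp(-M^2/(2\Delta))$.
\end{lemma}

The next lemma adapts the usual random construction of bases with few additive relations (compare \cite{ET,KS}). It allows us to impose congruence conditions that depend on the elements already chosen.

Fix integers $h\geq20$ and $0\leq t\leq h/20$, and positive real numbers $\beta,\gamma,\delta,\varepsilon$ with
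\begin{equation}\label{eq1}
 (h-t)\beta>1,\qquad \beta+\delta<\gamma,\qquad \gamma+\varepsilon<1.
\end{equation}
A \emph{prescription} for step $j$ is a pair $(Q,\Omega)$, where $Q$ is a positive integer, $\Omega$ is a nonempty set of residue classes modulo $Q$, and
\begin{equation}\label{eq2}
 Q\leq2^{\varepsilon j},\qquad |\Omega|\leq2^{\delta j}.
\end{equation}
The prescription with $Q=1$ is called trivial. A \emph{rule} starting at $j_0$ assigns a prescription for step $j$ to each $j\geq j_0$ and each sequence of finite sets $A_{j_0},\ldots,A_{j-1}$.

\begin{lemma}\label{lem2}
There is an integer $j_0$, depending only on the parameters in \eqref{eq1}, with the following property. For every rule starting at $j_0$, there are sets of integers $A_j\subseteq[2^j,2^{j+2})$, $j\geq j_0$, with union $A$, which satisfy the conditions below. In the first two, $(Q,\Omega)$ is the prescription that the rule gives for step $j$.
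\begin{enumerate}
\item[(a)] Every element of $A_j$ lies in a class of $\Omega$, and $|A_j|\leq2^{\gamma j}$.
\item[(b)] If $h-t\leq d\leq h$, $1.5h2^j\leq m\leq3.5h2^j$, and the class of $m$ modulo $Q$ belongs to $d\Omega$, then $m\in dA_j$.
\item[(c)] Let $V\subseteq A$ with $|V|\leq h^2$. If there are $\rho$ linearly independent integer vectors $(\lambda_v)_{v\in V}$ with all $|\lambda_v|\leq h$ and $\sum_{v\in V}\lambda_vv=0$, then $(1-\varepsilon)\rho\leq\gamma|V|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose the sets in order. Given the earlier sets, let $(Q,\Omega)$ be the prescription for step $j$, and put $x=2^j$ and $K=x/Q\geq x^{1-\varepsilon}$. Each integer of $[x,4x)$ lying in a class of $\Omega$ is placed in $A_j$ independently, with probability $\pi=x^\beta/K$. Whatever the earlier sets are, the conditional law of $A_j$ satisfies
\begin{equation}\label{eq3}
 \pi\leq x^{\gamma-(1-\varepsilon)},\qquad
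 \mathbb E|A_j|\leq4K|\Omega|\pi\leq4x^{\beta+\delta}\leq 4x^\gamma.
\end{equation}
We show that each of (a), (b), (c) fails with probability tending to $0$ as $j_0\to\infty$, uniformly in the rule. Implied constants depend only on the parameters in \eqref{eq1}.

By Markov's inequality, (a) fails at step $j$ with probability at most $4x^{\beta+\delta-\gamma}$. This is summable over $j$.

For (b), condition on the earlier sets. Fix $d$ and $m$, and choose $r_1,\ldots,r_d\in\Omega$ with sum congruent to $m$. Let $\mathcal S$ be the family of $d$-element sets $\{u_1,\ldots,u_d\}\subseteq[x,4x)$ with sum $m$ and $u_i\equiv r_i\pmod Q$. We have $1.5x\leq m/d\leq3.7x$. If $u_1,\ldots,u_{d-1}$ are chosen in their classes within $x/(4d)$ of $m/d$, then $u_d$ lies in $[x,4x)$ and in its class. Only $O(K^{d-2})$ choices give a repeated term. Hence $|\mathcal S|\gg K^{d-1}$, and in Lemma~\ref{lem1} we have
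\[
 M\gg K^{d-1}\pi^d=x^{d\beta}/K\geq x^{d\beta-1}.
\]
For $S\in\mathcal S$ and $1\leq l<d$, there are $O(K^{d-l-1})$ sets $S'\in\mathcal S$ with $|S\cap S'|=l$. Therefore
\[
 \Delta\ll M+M\sum_{l=1}^{d-1}\frac{x^{(d-l)\beta}}{K}\ll M+M^2x^{-\beta}.
\]
Thus $M^2/\Delta\gg x^\kappa$, where $\kappa=\min\{\beta,(h-t)\beta-1\}>0$. There are $O(x)$ pairs $(d,m)$, so by Lemma~\ref{lem1} the failure probabilities are again summable over $j$.

Suppose that (c) fails. List $V$ as $v_1,\ldots,v_n$ in order of first appearance, with ties broken by size, and let $\Lambda\subseteq\mathbb R^n$ be the span of the given vectors. Put
\[
 \Lambda_i=\{\lambda\in\Lambda:\lambda_l=0\text{ for all }l>i\},\qquad \rho_i=\dim\Lambda_i .
\]
Replace $n$ by the least $i$ with $(1-\varepsilon)\rho_i>\gamma i$, and $\Lambda$ by the corresponding $\Lambda_i$. The resulting pair $(n,\Lambda)$ belongs to a finite family depending only on $h$, so we may treat it as fixed. Put
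\[
 e_i=\gamma-(1-\varepsilon)(\rho_i-\rho_{i-1}),\qquad f_i=e_i+\cdots+e_n .
\]
The choice of $n$ gives $f_i<0$ for $1\leq i\leq n$.

Each difference $\rho_i-\rho_{i-1}$ is $0$ or $1$. When it is $1$, the relations in $\Lambda$ determine $v_i$ from $v_1,\ldots,v_{i-1}$. Fix $j_0\leq j_1\leq\cdots\leq j_n$, and count the tuples of distinct integers $v_i\in A_{j_i}$ that satisfy these relations. Take conditional expectations from the last step backwards, using the first bound in \eqref{eq3} when $v_i$ is determined and the second otherwise. The expected number of tuples is at most
\[
 4^n2^{e_1j_1+\cdots+e_nj_n}
 =4^n2^{f_1j_1}\prod_{i=2}^n2^{f_i(j_i-j_{i-1})}.
\]
The sum over $j_1,\ldots,j_n$ is $O(2^{f_1j_0})$, which tends to $0$.
\end{proof}

The sets given by Lemma~\ref{lem2} may have many coincidences between sums of nearly $h$ terms. Nevertheless, these sums meet a short progression with difference $a\in A$ in few places.

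\begin{lemma}\label{lem3}
Let $q\geq12$ and $h\geq16q^4$ be integers. Put $\varepsilon=1/q$, $\gamma=(1+3\varepsilon)/h$ and $\sigma=\lfloor(1-6\varepsilon)h\rfloor$. Suppose that $A$ satisfies condition (c) of Lemma~\ref{lem2}. Then, for every $a\in A$ and every integer $w$, at most $q^2$ integers $\mu\in[0,h]$ satisfy
\[
 w+\mu a\in\Sigma_\sigma(A\setminus\{a\}).
\]
\end{lemma}

\begin{proof}
For each such $\mu$, fix a representation of $w+\mu a$ and define a finitely supported vector indexed by $A$. Its coordinate at $b\neq a$ is the multiplicity of $b$ in the representation, and its coordinate at $a$ is $-\mu$. These vectors are distinct. Let $P_0$ be the set of them, and assume that $|P_0|\geq2$. The difference of two members of $P_0$ is a relation among elements of $A$ with coefficients at most $h$ in absolute value.

Let $P\subseteq P_0$ have affine dimension $\rho$, where $1\leq\rho\leq q$. Let $U$ be the set of $b\neq a$ whose coordinate is not constant on $P$. Since $P$ is affinely spanned by $\rho+1$ of its points, we have $|U|\leq(\rho+1)\sigma<h^2$. Condition (c) for $U\cup\{a\}$ gives $|U|+1\geq(1-4\varepsilon)h\rho$. As $\varepsilon h\geq1$, it follows that
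\begin{equation}\label{eq4}
 |U|\geq(1-5\varepsilon)h\rho\geq\frac{\rho\sigma}{1-\varepsilon}.
\end{equation}
The two bounds on $|U|$ give $\rho\leq(1-\varepsilon)(\rho+1)$, that is, $\rho\leq q-1$. In particular, no subset of $P_0$ has dimension $q$, and so $\dim P_0\leq q-1$.

Now choose $P\subseteq P_0$, of dimension $\rho\geq1$, so that $D=(|P|-1)/\rho$ is as large as possible. For $b\in U$, the points of $P$ with coordinate $0$ at $b$ lie in an affine space of dimension less than $\rho$. Hence there are at most $D(\rho-1)+1=|P|-D$ of them, and at least $D$ points of $P$ have a positive coordinate at $b$. Summing these coordinates and using \eqref{eq4}, we obtain
\[
 |P|\sigma\geq D|U|\geq\frac{(|P|-1)\sigma}{1-\varepsilon}.
\]
Thus $|P|\leq q$ and $D\leq q-1$. Finally, $|P_0|\leq D\dim P_0+1\leq q^2$.
\end{proof}

The last lemma is known from \cite{CP} (see also \cite{LLP}). We include a proof for sums of exactly $h$ terms.

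\begin{lemma}\label{lem4}
If $A$ is an asymptotic basis of order $h$, then $A\setminus\{a\}$ is an asymptotic basis of order $2h$ for some $a\in A$.
\end{lemma}

\begin{proof}
Fix $b\in A$ and $T\subseteq A\setminus\{b\}$ with $|T|=h(h+1)+1$. A large integer lies outside $h(A\setminus\{a\})$ for at most $h$ elements $a$. So, given a large $x$, there is $a\in T$ such that $h(A\setminus\{a\})$ omits at most $hx/|T|+O(1)$ integers of $[1,x]$. Since $(h+1)h/|T|<1$, there is an integer $u$ with
\[
 u+i(a-b)\in h(A\setminus\{a\})\qquad(0\leq i\leq h).
\]
For every large $n$, we can write $n-u=ia+v$, where $0\leq i\leq h$ and $v$ is a sum of $h-i$ elements of $A\setminus\{a\}$. Then $n=(u+i(a-b))+ib+v$ is a sum of $2h$ elements of $A\setminus\{a\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The second assertion follows from Lemma~\ref{lem4}. For the first, put
\[
 q=\lfloor h^{1/4}/2\rfloor\geq12,\qquad \varepsilon=\frac1q,\qquad
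 \beta=\frac{1+\varepsilon}{h},\qquad \gamma=\frac{1+3\varepsilon}{h},\qquad \delta=\frac{\varepsilon}{h},
\]
\[
 t=q^3,\qquad J=12q^2,\qquad L=\lfloor(1-2\varepsilon)h\rfloor,\qquad
 \sigma=\lfloor(1-6\varepsilon)h\rfloor,\qquad k=\lfloor(2-11\varepsilon)h\rfloor .
\]
We have $J\leq t\leq\varepsilon h/16$. Hence \eqref{eq1} holds, and
\begin{equation}\label{eq5}
 (1+\varepsilon)L+J\leq h-t,\qquad \gamma(k-\sigma)<1,\qquad 2(L-\varepsilon h)>k.
\end{equation}
Also $11\varepsilon h\leq25h^{3/4}$. It therefore suffices to find an asymptotic basis $A$ of order $h$ such that $k(A\setminus\{a\})$ omits infinitely many positive integers for every $a\in A$. Indeed, $A\setminus\{a\}$ is then not an asymptotic basis of any order up to $k$.

\medskip
\noindent{\it The rule.}
We take $j_0$ from Lemma~\ref{lem2} and describe a rule. Step $j_0$ has the trivial prescription. So does any later step at which the preceding sets violate (a) or $A_{j_0}$ is empty. By (a) and (b), neither exception occurs for the sets that the lemma supplies, and we disregard them from now on. The \emph{step} of an element is the least $j$ for which it belongs to $A_j$. We list the elements as $a_1,a_2,\ldots$ by step, with ties broken by size.

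The steps after $j_0$ are divided into consecutive stages. Fix a sequence $\nu_1,\nu_2,\ldots$ in which every positive integer occurs infinitely often. Stage $r$ \emph{treats} the element $a=a_{\nu_r}$ if it has already been chosen, and the element $a=a_1$ otherwise. The notation that follows refers to a single stage.

Let $s_0$ be the first step of the stage, and let $(Q_0,\Omega_0)$ be the trivial prescription. For $i=1,\ldots,L$, we choose steps $x_i,s_i$ with $s_{i-1}<x_i<s_i$, a prime $p_i$, and a set $H_i$ of nonzero residues modulo $p_i$. The primes will be distinct. We put $Q_i=p_1\cdots p_i$, and we let $\Omega_i$ consist of the classes $u$ modulo $Q_i$ such that
\begin{equation}\label{eq6}
 u\bmod p_l\notin H_l\ \text{ for all }l\leq i,
 \qquad p_l\nmid u\ \text{ for at most one }l\leq i.
\end{equation}

At the beginning of step $s_{i-1}$, choose $x_i$ sufficiently large in terms of $h$ and everything chosen so far, and put $X=2^{x_i}$. The implied constants in this paragraph and the next depend only on these earlier data, and not on $X$. Use the prescription $(Q_{i-1},\Omega_{i-1})$ for $s_{i-1}\leq j<x_i$. Let $Z_i$ be the set of sums of at most $\sigma$ elements different from $a$, all with step less than $x_i$, in which at most $q$ summands have step at least $s_{i-1}$. The empty sum is included. By (a), we have $|Z_i|\ll X^{q\gamma}$. The nonzero integers of the form
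\begin{equation}\label{eq7}
 z-z'-\mu a\qquad(z,z'\in Z_i,\ |\mu|\leq t)
\end{equation}
have absolute value $O(X)$, so together they have $O(X^{2q\gamma}\log X)$ prime divisors. By the prime number theorem, there is a prime $p_i$ which divides none of them and satisfies
\[
 Q_{i-1}<X^{3q\gamma}<p_i\leq2X^{3q\gamma}.
\]

Put $B=\lceil p_i^{1/J}\rceil$, and let $S_i$ be the set of residues modulo $p_i$ of the integers $eB^l$ with $0\leq e<B$ and $0\leq l<J$. Then $0\in S_i$, and $JS_i$ contains every residue. Since $3q\gamma\leq4q/h<\varepsilon$, we have $Q_i\leq X^\varepsilon$ and $|S_i|\ll X^{\delta/3}$. In particular, $2|Z_i||S_i|<p_i$. Choose a residue $n_i$ outside $S_i+Z_i$ modulo $p_i$, and define
\[
 H_i=\{n_i-z\bmod p_i:z\in Z_i\}.
\]
Then
\begin{equation}\label{eq8}
 H_i\cap S_i=\emptyset,\qquad 0\notin H_i,\qquad |H_i|<p_i/2.
\end{equation}
Let $\Omega_i^*$ be the set of classes in $\Omega_i$ whose residue modulo $p_i$ lies in $S_i$. We have $|\Omega_i^*|\leq Q_{i-1}+|S_i|\leq X^\delta$, so $(Q_i,\Omega_i^*)$ satisfies \eqref{eq2} for $j\geq x_i$. Choose $s_i>x_i$ with $Q_i\leq2^{\delta s_i}$, and use $(Q_i,\Omega_i^*)$ for $x_i\leq j<s_i$. The pair $(Q_i,\Omega_i)$ satisfies \eqref{eq2} for $j\geq s_i$, so the construction can continue.

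From step $s_L$ onwards, use $(Q_L,\Omega_L)$ until we reach a step $j$ for which some integer $n$ satisfies
\begin{equation}\label{eq9}
 2^{s_L}<n<2^j,\qquad n\notin k\bigl((A_{j_0}\cup\cdots\cup A_{j-1})\setminus\{a\}\bigr).
\end{equation}
That step is the first of the next stage. This completes the rule. Let $A$ be the set that Lemma~\ref{lem2} gives for it.

\medskip
\noindent{\it The set $A$ is an asymptotic basis of order $h$.}
Let $m$ be large, and choose $j>j_0$ with $1.6h2^j\leq m<3.2h2^j$. Step $j$ belongs to a stage, which treats an element $a<2^{j+1}$. For some $\ell\leq L$, its prescription $(Q,\Omega)$ is $(Q_\ell,\Omega_\ell)$ or $(Q_{\ell+1},\Omega_{\ell+1}^*)$.

For $1\leq i\leq\ell$, say that $\mu\in\{0,\ldots,t\}$ is \emph{blocked at $i$} if $m-\mu a\bmod p_i$ lies in $H_i$. In that case
\[
 z_\mu-\mu a\equiv n_i-m\pmod{p_i}
\]
for some $z_\mu\in Z_i$. Since $p_i$ divides no nonzero integer in \eqref{eq7}, the integer $z_\mu-\mu a$ is the same for all $\mu$ blocked at $i$. By Lemma~\ref{lem3}, at most $q^2$ values of $\mu$ are blocked at $i$. Hence some $\mu\in\{0,\ldots,t\}$ is blocked at no more than $q^2\ell/(t+1)\leq\varepsilon L$ indices.

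Fix this $\mu$, and split the class of $m-\mu a$ modulo $Q$ into its components at the primes dividing $Q$. If $\mu$ is not blocked at $i\leq\ell$, then the component at $p_i$ is itself a class of $\Omega$. If $\mu$ is blocked at $i$, then the component is a sum of two classes of $\Omega$, because $|H_i|<p_i/2$. The component at $p_{\ell+1}$, if there is one, is a sum of $J$ classes of $\Omega$ by \eqref{eq8}. By \eqref{eq5}, we have used at most $h-t$ classes. Since $0\in\Omega$, the class of $m-\mu a$ belongs to $(h-\mu)\Omega$. Moreover, $0\leq\mu a\leq0.1h2^j$. Condition (b) now gives $m-\mu a\in(h-\mu)A_j$, and so $m\in hA$.

\medskip
\noindent{\it Every stage ends.}
Suppose that a stage treating $a$ never ends. Call an element \emph{early} if its step is less than $s_L$. There are finitely many early elements, and $|A\cap[1,x]|\ll x^\gamma$ by (a). Hence the number of integers up to $x$ that are sums of $k$ elements of $A$ with more than $\sigma$ early summands is
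\begin{equation}\label{eq10}
 O\bigl(x^{\gamma(k-\sigma-1)}\bigr)=o(x).
\end{equation}
We can therefore choose an integer $n>2^{s_L}$ which has no such representation and satisfies $n\equiv n_i\pmod{p_i}$ for $1\leq i\leq L$.

Suppose that $n$ is a sum of $k$ elements of $A\setminus\{a\}$, and fix one representation. It has at most $\sigma$ early summands. Call a summand \emph{active at $i$} if its step is at least $x_i$ and it is not divisible by $p_i$. By \eqref{eq6}, each summand is active at no more than one index, and a summand active at $i$ lies outside $H_i$ modulo $p_i$.

Call $i$ \emph{good} if at most $q$ summands have their step in $[s_{i-1},x_i)$. These intervals are disjoint and contain only steps of early elements. Thus at least $L-\sigma/q\geq L-\varepsilon h$ indices are good. If $i$ is good, then the summands with step less than $x_i$ have a sum $z\in Z_i$. The summands active at $i$ therefore have a sum congruent to $n_i-z\in H_i$. Since neither $0$ nor a single active summand lies in $H_i$, at least two summands are active at $i$. It follows that $k\geq2(L-\varepsilon h)$, contrary to \eqref{eq5}.

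Thus $n\notin k(A\setminus\{a\})$. But then \eqref{eq9} holds once $2^j>n$, and the stage ends after all.

\medskip
Consequently there are infinitely many stages, and every $a\in A$ is treated in infinitely many of them. Each of these stages provides an integer $n$ as in \eqref{eq9}. All elements of $A_j,A_{j+1},\ldots$ exceed $n$, so $n\notin k(A\setminus\{a\})$. These integers tend to infinity, and the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Put $t=1$, $k=h+1$, $\sigma=2$ and $L=\lfloor2h/3\rfloor$. Choose
\[
 \frac1{h-1}<\beta<\gamma<\frac1{h-2},\qquad 0<\delta=\varepsilon<\gamma-\beta .
\]
Then \eqref{eq1} holds, and $5\gamma<1-\varepsilon$.

We use the rule of Section~2, with the same stages and the same stopping condition \eqref{eq9}, but with simpler choices at each index $i$. At the beginning of step $s_{i-1}$, let $Z_i$ be the set of sums of at most two elements that are different from $a$ and have step less than $s_{i-1}$. Choose a prime
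\[
 p_i>\max\{Q_{i-1},\ 2|Z_i|,\ a+\max Z_i\}
\]
and a residue $n_i$ outside $Z_i$ modulo $p_i$. Put $H_i=\{n_i-z\bmod p_i:z\in Z_i\}$, so that $0\notin H_i$ and $|H_i|<p_i/2$. Define $Q_i$ and $\Omega_i$ as before. Choose $x_i=s_i>s_{i-1}$ with $Q_i\leq2^{\delta s_i}$, and use $(Q_{i-1},\Omega_{i-1})$ for $s_{i-1}\leq j<s_i$. The sets $S_i$ and $\Omega_i^*$ are not needed. Let $A$ be the set given by Lemma~\ref{lem2}.

Let $m$ be large, and choose $j$ with $1.6h2^j\leq m<3.2h2^j$. Let $(Q_\ell,\Omega_\ell)$ be the prescription for step $j$, and let $a$ be the element treated in its stage. If both $\mu=0$ and $\mu=1$ were blocked at some $i\leq\ell$, then we would have $z-z'\equiv a\pmod{p_i}$ with $z,z'\in Z_i$. The size of $p_i$ would force $z-z'=a$. This is a nonzero relation among at most five elements of $A$, which (c) excludes because $5\gamma<1-\varepsilon$.

So, if $b_\mu$ is the number of indices at which $\mu$ is blocked, then $b_0+b_1\leq\ell$ and
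\[
 (\ell+b_0)+(\ell+b_1)\leq3L\leq2h .
\]
Hence $\ell+b_\mu\leq h-\mu$ for some $\mu\in\{0,1\}$. As in Section~2, the class of $m-\mu a$ is a sum of $\ell+b_\mu$ classes of $\Omega_\ell$, and so it belongs to $(h-\mu)\Omega_\ell$. Condition (b) gives $m\in hA$.

Suppose that a stage treating $a$ never ends. We have $\gamma(k-\sigma-1)=\gamma(h-2)<1$, so \eqref{eq10} remains valid. Choose $n>2^{s_L}$ with $n\equiv n_i\pmod{p_i}$ for all $i$, such that every representation of $n$ by $h+1$ elements of $A$ has at most two early summands. Consider such a representation that avoids $a$. For at least $L-2$ indices $i$, no summand has its step in $[s_{i-1},s_i)$. For each of these indices, the summands with step less than $s_i$ have their sum in $Z_i$, and so at least two summands are active at $i$. Therefore
\[
 h+1\geq2(L-2)\geq\frac{4h-16}{3},
\]
which is false for $h\geq20$. Hence $n\notin(h+1)(A\setminus\{a\})$, and the stage ends by \eqref{eq9}.

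Thus every element is treated infinitely often, and $(h+1)(A\setminus\{a\})$ omits infinitely many positive integers for each $a\in A$. So $A$ is a minimal asymptotic basis of both orders $h$ and $h+1$.
\end{proof}

\end{document}
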